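\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\x}{\mathbf x}
\newcommand{\z}{\mathbf z}
\newcommand{\e}{\mathbf e}

\begin{document}
\title[Fixation under random Volterra operators]{A Criterion for Fixation in the Random Dynamics of Volterra Quadratic Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all laws for which an i.i.d.\ sequence of Volterra quadratic stochastic operators drives every point of the simplex almost surely to a vertex. This happens if and only if the graph of nonnegative invasion rates is acyclic and the vertices are the only common fixed points. The convergence is then exponential, and the vertices form the minimal random point attractor. For stationary ergodic sequences, acyclicity is equivalent to the convergence of the time averages of almost every trajectory to a vertex. The trajectories themselves then converge if no invasion rate vanishes, and an example with three types shows that they need not converge otherwise. The dependent case rests on a volume estimate for arbitrary sequences of Volterra operators, which is proved in the appendix.
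\end{abstract}

\maketitle

\section{Introduction}

Quadratic stochastic operators (QSOs) go back to Bernstein's work on heredity \cite{Br}; see \cite{Lyu} for the general theory. They model a large, randomly mating population made up of $m$ types. If $x_i$ is the present frequency of type $i$, and $p_{ij,k}=p_{ji,k}$ is the probability that parents of types $i$ and $j$ have a child of type $k$, then one generation later type $k$ has frequency
\begin{equation}\label{qso}
(V\x)_k=\sum_{i,j=1}^m p_{ij,k}x_ix_j .
\end{equation}
We call $V$ a \emph{Volterra operator} if every child inherits the type of a parent. Such an operator is determined by the numbers $a_{ij}=2p_{ij,i}-1$, $i\ne j$, which measure the advantage of $i$ over $j$.

Ganikhodzhaev \cite{G} studied the iterates of one Volterra operator by means of tournaments and Lyapunov functions. They need not converge, and Zakharevich \cite{Zakh} showed that even their time averages can diverge. Jamilov, Scheutzow and Wilke-Berenguer \cite{JSW} discovered that randomness can remove this behaviour. They draw the operators independently from a countable set and assume:
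\begin{equation}\label{squares}
\text{for each $k$, with positive probability, $(V\x)_k=x_k^2$ for all $\x$.}
\end{equation}
They prove that every trajectory then converges almost surely to a vertex of the simplex, that is, one type fixes. Volterra operators of higher degree are treated under an analogue of \eqref{squares} in \cite{SW}, and a family of random cubic operators in \cite{HJS}. For general stochastic population models, Bena\"im and Schreiber \cite{BS} give sufficient conditions for almost sure extinction. These require bounded logarithmic growth rates, strict inequalities for the invasion rates and an accessibility hypothesis.

Condition \eqref{squares} is very restrictive, since it asks that $a_{kj}=-1$ for all $j\neq k$ at once. We replace it by a necessary and sufficient condition. Say that $i$ invades $j$ if $\EE\log(1+a_{ij})\ge0$. For independent operators with an arbitrary law, fixation from every initial point occurs exactly when there is no cycle of invasions and no common fixed point other than the vertices (Theorem \ref{thm:iid}). Rates equal to $0$ or $-\infty$ are allowed.

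We then drop independence. In every stationary ergodic environment, the absence of cycles is equivalent to fixation in time average for Lebesgue almost every initial point (Theorem \ref{thm:erg}). We prove convergence of the trajectories themselves unless a type with an invader of rate exactly $0$ has a second invader. In that remaining case convergence can fail (Theorem \ref{thm:cex}). In biological terms, fluctuating Volterra selection without neutral pairs of types can keep several types common for a positive fraction of the time only through a cycle of invasions, apart from a null set of initial states.

Several of our tools have predecessors. Acyclic invasion graphs were used by Hofbauer and Schreiber \cite{HS} to study permanence. The analysis of growth rates under stationary distributions is standard in stochastic persistence theory \cite{SBA,BS}, and a relative of Proposition \ref{pro:conc}(b) for multiplicative weights appears in \cite{BNP}. The idea of comparing volume expansion in logarithmic coordinates with the polynomial volume of the reachable region is due to Cheung and Piliouras \cite{CP1,CP2}, for multiplicative weights with small steps. We need an estimate for almost every trajectory of an arbitrary sequence of operators, although the reachable region may now grow exponentially.

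Section \ref{sec:pre} fixes the notation, and Section \ref{sec:main} contains the criteria and their proofs. The counterexample is constructed in Section \ref{sec:cex}. In Section \ref{sec:att} we extend the attractor theorem of \cite{JSW} to all laws satisfying our criterion. The appendix supplies the volume estimate and an averaging lemma.

\section{Preliminaries and known results}\label{sec:pre}

Let $m\ge2$ and $[m]=\{1,\dots,m\}$. We write $S^{m-1}$ for the simplex of probability vectors on $[m]$, $\Lambda=\{\e_1,\dots,\e_m\}$ for its set of vertices and $\|\cdot\|$ for the $\ell^1$ norm. For $\emptyset\ne I\subset[m]$, let $S_I$ be the set of points whose support is exactly $I$. A property holds for \emph{almost every} $\x$ if, in each $S_I$, it fails only on a set of $(|I|-1)$-dimensional Lebesgue measure zero.

\medskip
\noindent\emph{Volterra operators.} Let $\mathcal A$ be the compact set of skew-symmetric $m\times m$ matrices with entries in $[-1,1]$.

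\begin{pro}[\cite{G}]\label{pro:G}
The Volterra operators are exactly the maps given by
\[
(V\x)_k=x_k\,r_k(A,\x),\qquad r_k(A,\x)=1+(A\x)_k=\sum_{l=1}^m(1+a_{kl})x_l,
\]
with $A\in\mathcal A$. Each of them is a homeomorphism of $S^{m-1}$.
\end{pro}

This formula gives
\begin{equation}\label{basic}
x_k^2\le(V\x)_k\le2x_k,\qquad (V\x)_k\ge(1+a_{kj})x_jx_k ,
\end{equation}
so every $S_I$ is invariant. We also have
\begin{equation}\label{lip}
\|V\x-\x\|\le2\sum_{k<l}|a_{kl}|x_kx_l,\qquad \|V\x-V\z\|\le2\|\x-\z\|,
\end{equation}
the latter because $(V\x-V\z)_k=\sum_{i,j}p_{ij,k}(x_i+z_i)(x_j-z_j)$.

\medskip
\noindent\emph{Random Volterra operators.} An \emph{environment} is a sequence $A_n=A_1\circ\vartheta^{n-1}$, $n\in\Z$, of random elements of $\mathcal A$, where $\vartheta$ is an invertible, measure preserving, ergodic map of a probability space $(\Omega,\F,\PP)$. It is \emph{independent} if the $A_n$ are independent. We denote the entries of $A_n$ by $a_{ij}(n)$, abbreviate $a_{ij}=a_{ij}(1)$, and let $T_n$ be the operator with matrix $A_n$. The trajectory of $\x$ and its time averages are
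\[
\x(n)=T_n\circ\dots\circ T_1(\x),\qquad \bar\x(n)=\frac1n\sum_{t=0}^{n-1}\x(t).
\]
A point $\x$ is a \emph{common fixed point} if $T_1\x=\x$ almost surely.

\begin{defn}
The \emph{invasion rates} are
\[
\lambda_{ij}=\EE\log(1+a_{ij})\in[-\infty,\log2].
\]
A type $i\neq j$ is an \emph{invader} of $j$ if $\lambda_{ij}\ge0$, and a \emph{critical} invader if $\lambda_{ij}=0$. The \emph{invasion graph} $G$ on $[m]$ has an arrow $j\to i$ whenever $i$ is an invader of $j$. A type $j\in I$ is a \emph{sink of $I$} if it has no invader in $I$. Two distinct types $i,j$ form a \emph{neutral pair} if $a_{ij}=0$ almost surely.
\end{defn}

For $i\ne j$ we have
\begin{equation}\label{sum}
\lambda_{ij}+\lambda_{ji}=\EE\log(1-a_{ij}^2)\le0,
\end{equation}
with equality only for neutral pairs. The neutral pairs are therefore exactly the cycles of length two in $G$. All cycles are understood to be directed.

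\section{Main results}\label{sec:main}

We say that the trajectory of $\x\in S_I$ \emph{fixes exponentially} if there is a sink $j$ of $I$ such that
\begin{equation}\label{rate}
\lim_{n\to\infty}\frac1n\log x_i(n)=\lambda_{ij}<0\qquad\text{for all } i\in I\setminus\{j\}.
\end{equation}
Of course, this implies $\x(n)\to\e_j$.

\begin{thm}\label{thm:iid}
For an independent environment the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $\x\in S^{m-1}$, almost surely $\x(n)$ converges to a vertex.
\item $G$ is acyclic and the vertices are the only common fixed points.
\end{enumerate}
If they hold, then the trajectory of every $\x$ almost surely fixes exponentially.
\end{thm}

For dependent environments we use the following condition, which is automatic when $\lambda_{ij}\neq0$ for all $i\ne j$:
\begin{equation}\tag{H}\label{H}
\text{a type that has a critical invader has no other invader.}
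\end{equation}

\begin{thm}\label{thm:erg}
For every environment the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For almost every $\x$, almost surely $\bar\x(n)$ converges to a vertex.
\item $G$ is acyclic.
\end{enumerate}
If the environment is independent or satisfies \eqref{H}, they are also equivalent to:
\begin{enumerate}[label=\textup{(\alph*)},resume]
\item For almost every $\x$, almost surely the trajectory fixes exponentially.
\end{enumerate}
\end{thm}

The sufficiency of acyclicity comes from a dichotomy which also applies when $G$ has cycles.

\begin{thm}\label{thm:alt}
Assume that there is no neutral pair. For almost every $\x$, almost surely one of the following occurs.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\bar\x(n)$ converges to a vertex. If the environment is independent or satisfies \eqref{H}, the trajectory moreover fixes exponentially.
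\item $\bar\x(n)$ diverges, and $W=\{i:\limsup_n\bar x_i(n)>0\}$ contains a cycle of $G$.
\end{enumerate}
If the environment is independent and the vertices are the only common fixed points, this holds for every $\x$.
\end{thm}

When $G$ has both a sink and a cycle, we do not determine the probabilities of (i) and (ii) for an individual interior point.

\begin{rem}
(1) Under \eqref{squares}, $\lambda_{kj}=-\infty$ for all $k\ne j$, and a common fixed point satisfies $x_k=x_k^2$ for all $k$. Hence Theorem \ref{thm:iid} contains the main theorem of \cite{JSW}, which is a case where $G$ has no arrows at all.

(2) Let $m=3$ and $a_{12}=a_{23}=a_{31}=\xi$, drawn independently in each generation. The barycentre is a common fixed point. Almost every trajectory converges to a vertex if and only if both $\EE\log(1+\xi)$ and $\EE\log(1-\xi)$ are negative. Zakharevich's example is $\xi=1$.

(3) Theorem \ref{thm:iid} is false without independence. Let $m=2$, and let $a_{12}(n)$ alternate between $-1$ and $1$ with a uniformly random phase. Then (b) holds, but the point with $x_1=(\sqrt5-1)/2$ has period two with probability $1/2$.
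\end{rem}

Call a trajectory \emph{concentrated} if
\[
\frac1n\sum_{t<n}x_k(t)x_l(t)\to0\qquad\text{for all }k\neq l.
\]
Equivalently, the times spent outside any given neighbourhood of $\Lambda$ have density zero. Proposition \ref{pro:conc} shows that trajectories are concentrated. Along such a trajectory the growth of each type is controlled by the invasion rates, which yields the dichotomy for time averages (Proposition \ref{pro:avg}). Finally, Proposition \ref{pro:vertex} passes from time averages to the trajectory.

\begin{pro}\label{pro:conc}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If there is no neutral pair, the trajectory of almost every $\x$ is almost surely concentrated.
\item If the environment is independent and the vertices are the only common fixed points, the trajectory of every $\x$ is almost surely concentrated.
\end{enumerate}
\end{pro}

\begin{proof}
(a) Put $q(A,\x)=\sum_{k<l}a_{kl}^2x_kx_l$. By Proposition \ref{pro:vol} and Fubini's theorem, for almost every $\x$ we have almost surely $\sum_{t<n}q(A_{t+1},\x(t))=o(n)$. By \eqref{lip} and the Cauchy--Schwarz inequality,
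\[
\|\x(t+1)-\x(t)\|^2\le2q(A_{t+1},\x(t)),
\]
so $\sum_{t<n}\|\x(t+1)-\x(t)\|=o(n)$. Lemma \ref{lem:avg} therefore applies to $u_t=x_k(t)x_l(t)$ and gives
\[
\EE[a_{kl}^2]\,\frac1n\sum_{t<n}u_t=\frac1n\sum_{t<n}a_{kl}(t+1)^2u_t+o(1)\longrightarrow0 .
\]
For $k\ne l$ we have $\EE[a_{kl}^2]>0$, which proves (a).

(b) The trajectory is a Feller chain on a compact space. By the strong law for bounded martingale differences, almost surely every weak limit point of $\frac1n\sum_{t<n}\delta_{\x(t)}$ is a stationary distribution; this is the argument of \cite{Bre}. It thus suffices to show that a stationary distribution $\mu$ is carried by common fixed points. As the sets $S_I$ are invariant, we may assume $\mu(S_I)=1$.

Let $X$ have law $\mu$ and be independent of $A_1$, and put $X'=T_1X$. For $k\in I$ and $M>0$, the variable $\max(\log X'_k,-M)-\max(\log X_k,-M)$ has mean zero and is at most $\log2$. Letting $M\to\infty$, Fatou's lemma gives $\EE\log r_k(A_1,X)\ge0$. With $\mathbf p=\EE X$, independence and skew-symmetry yield
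\[
0\le\sum_{k\in I}p_k\,\EE\log\big(1+(A_1X)_k\big)\le\sum_{k\in I}p_k\,\EE(A_1X)_k=\mathbf p^{\top}(\EE A_1)\mathbf p=0 .
\]
Since $\log(1+s)<s$ for $s\neq0$, it follows that $(A_1X)_k=0$ almost surely for all $k\in I$. Hence $T_1X=X$ almost surely, and $\mu$-almost every point is a common fixed point.
\end{proof}

For $M\in\N$ put $\lambda_{ij}^M=\EE\max(\log(1+a_{ij}),-M)$. Then $\lambda^M_{ii}=0$, and $\lambda^M_{ij}$ decreases to $\lambda_{ij}$ as $M\to\infty$.

\begin{pro}\label{pro:avg}
Assume that there is no neutral pair. Almost surely, every concentrated trajectory has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For all $i\in[m]$ and $M\in\N$,
\begin{equation}\label{upper}
\frac1n\log x_i(n)\le\sum_{j=1}^m\lambda_{ij}^M\,\bar x_j(n)+o(1).
\end{equation}
\item Either $\bar\x(n)$ converges to a vertex, or alternative \textup{(ii)} of Theorem \ref{thm:alt} holds.
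\end{enumerate}
\end{pro}

\begin{proof}
(a) The function $g(A,\x)=\max(\log r_i(A,\x),-M)$ is continuous on $\mathcal A\times S^{m-1}$, and $g(A,\x)-\sum_jx_jg(A,\e_j)$ vanishes on $\mathcal A\times\Lambda$. Along a concentrated trajectory we therefore have
\[
\log x_i(n)\le\sum_{t<n}g(A_{t+1},\x(t))=\sum_j\sum_{t<n}x_j(t)\,g(A_{t+1},\e_j)+o(n).
\]
By \eqref{lip}, Lemma \ref{lem:avg} applies to $u_t=x_j(t)$, and \eqref{upper} follows.

(b) If $W=\{j\}$, then $\bar\x(n)\to\e_j$. So let $|W|\ge2$.

Suppose that $\bar\x(n)\to\mathbf p$. Then $W$ is the support of $\mathbf p$. For $i\in W$ the sequence $x_i(n)$ does not tend to zero, so \eqref{upper} gives $\sum_j\lambda_{ij}^Mp_j\ge0$. Multiply by $p_i$, sum over $i\in W$ and let $M\to\infty$. We obtain
\[
\sum_{i,j\in W,\ i<j}p_ip_j(\lambda_{ij}+\lambda_{ji})\ge0,
\]
whereas every summand is negative by \eqref{sum}. Thus $\bar\x(n)$ diverges.

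To find a cycle in $W$, it suffices to show that each $i\in W$ is an invader of some $j\in W$. If this fails for $i$, choose $M$ and $c>0$ with $\lambda^M_{ij}\le-c$ for all $j\in W\setminus\{i\}$. Then \eqref{upper} gives
\[
\log x_i(n)\le-cD_n+o(n),\qquad D_n=\sum_{t<n}(1-x_i(t)).
\]
Since $|W|\ge2$, there is $\delta\in(0,1/2]$ such that $D_n\ge\delta n$ infinitely often. For large $n$, the inequality $D_n\ge\delta n$ implies $x_i(n)\le e^{-c\delta n/2}\le1/2$, and hence $D_{n+1}\ge\delta(n+1)$. It therefore holds for all large $n$. But then $x_i(n)\to0$, contradicting $i\in W$.
\end{proof}

\begin{pro}\label{pro:vertex}
Assume that there is no neutral pair. Let $\x\in S_I$ and $j\in I$, and let $J$ be the set of invaders of $j$ in $I$. Suppose that one of the following holds:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $J$ contains no critical invader;
\item $|J|=1$;
\item the environment is independent.
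\end{enumerate}
Then, almost surely on the event $E=\{\bar\x(n)\to\e_j\}$, \eqref{rate} holds. In particular, $\PP(E)=0$ if $J\neq\emptyset$.
\end{pro}

\begin{proof}
Put $u_n=\sum_{i\in J}x_i(n)$ and $v_n=1-x_j(n)-u_n$. On $E$ the trajectory is concentrated, so \eqref{upper} gives $\limsup_n\frac1n\log x_k(n)\le\lambda_{kj}$ for every $k$. In particular, $v_n$ decays exponentially on $E$. In the other direction, \eqref{basic} gives
\begin{equation}\label{lower}
\log x_i(n)\ge\log x_i+\sum_{t=1}^n\log(1+a_{ij}(t))+\sum_{t<n}\log x_j(t).
\end{equation}
If $J=\emptyset$, the last sum is bounded on $E$, and \eqref{rate} follows from Birkhoff's theorem. From now on let $J\neq\emptyset$. In each case we derive a contradiction almost surely on $E$.

\smallskip
\emph{Case} (1). By the $L^1$ ergodic theorem there is $L$ such that
\[
F=\min_{i\in J}\sum_{t=1}^L\log(1+a_{ij}(t))
\]
satisfies $\EE F\ge2$. The quantity $1-x_j$ at most doubles in one step. Hence there is $\eta>0$ such that $x_j(t)\ge1-2\eta$ implies $\sum_{s<L}\log x_j(t+s)\ge-1$. At such times $t$, \eqref{basic} gives
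\[
\log u_{t+L}-\log u_t\ge F\circ\vartheta^t-1 .
\]
On $E$ the other times have density zero. All but finitely many of them satisfy $u_t\ge\eta$, and hence $u_{t+L}\ge(\eta/m)^{2^L}$. So the left-hand side is bounded below at those times. As $F$ is bounded above, Birkhoff's theorem yields
\[
\liminf_{n\to\infty}\frac1n\sum_{t<n}(\log u_{t+L}-\log u_t)\ge1 .
\]
This is impossible, because the sum telescopes and is at most $-\sum_{t<L}\log u_t$.

\smallskip
\emph{Case} (2). Let $J=\{i\}$. By Case (1) we may assume $\lambda_{ij}=0$, so that $b_n=1+a_{ij}(n)>0$ almost surely. Define
\[
\psi_n(y)=\log\frac{b_n+e^y}{1+(2-b_n)e^y},\qquad\Phi_n(y)=y+\psi_n(y).
\]
Since $b(2-b)\le1$, with equality only for $b=1$, the function $\psi_n$ is nondecreasing and $\psi_n\ge\log b_n$, strictly if $b_n\ne1$. Thus $\Phi_n$ is an increasing homeomorphism of $\R$. We claim that almost surely
\begin{equation}\label{escape}
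\Phi_n\circ\dots\circ\Phi_1(y)\to+\infty\qquad\text{for all }y\in\R .
\end{equation}

Let $Y\in[-\infty,\infty]$ be the infimum of those $y$ for which this limit is $+\infty$. As the pair $i,j$ is not neutral, $\EE\psi_1(0)>0$, so the partial sums of $\psi_n(0)$ tend to $+\infty$. The orbit of a sufficiently large $y$ then stays positive and tends to $+\infty$. Hence $Y<\infty$ almost surely. Moreover $Y\circ\vartheta=\Phi_1(Y)$, so by ergodicity $Y$ is almost surely $-\infty$ or almost surely finite. In the second case $Y\circ\vartheta-Y=\psi_1(Y)$ has mean in $(0,\infty]$. Birkhoff's theorem would give $Y\circ\vartheta^n\to\infty$, contradicting stationarity. This proves \eqref{escape}.

Now put $y_n=\log(x_i(n)/x_j(n))$. In step $n+1$ we have
\[
r_i\ge b_{n+1}x_j(n)+x_i(n),\qquad r_j\le x_j(n)+(2-b_{n+1})x_i(n)+2v_n .
\]
Consequently $y_{n+1}\ge\Phi_{n+1}(y_n)-\varepsilon_n$, where $\varepsilon_n=2v_n/x_j(n)$. On $E$, the first time $t\ge n$ with $x_j(t)\ge1/2$ is $n+o(n)$, so $x_j(n)\ge e^{-o(n)}$ by \eqref{basic}. Hence $\sum_n\varepsilon_n<\infty$. The sequence $z_n=y_n-\sum_{t\ge n}\varepsilon_t$ satisfies
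\[
z_{n+1}\ge z_n+\psi_{n+1}(y_n)\ge\Phi_{n+1}(z_n).
\]
By \eqref{escape}, $y_n\ge z_n\to\infty$. So $x_j(n)\to0$, which is impossible on $E$.

\smallskip
\emph{Case} (3). For $i\in J$ we have $\EE a_{ij}>\lambda_{ij}\ge0$, since the pair $i,j$ is not neutral. With $c=\min_{i\in J}\EE a_{ij}>0$ and $\F_n=\sigma(A_1,\dots,A_n)$,
\[
\EE[x_j(n+1)\mid\F_n]\le x_j(n)+v_n-c\,x_j(n)u_n .
\]
The Robbins--Siegmund theorem \cite{RS} states the following. If nonnegative adapted sequences satisfy $\EE[Z_{n+1}\mid\F_n]\le Z_n+\xi_n-\zeta_n$, then almost surely on $\{\sum\xi_n<\infty\}$ the sequence $Z_n$ converges and $\sum\zeta_n<\infty$. On $E$ we conclude that $x_j(n)\to1$ and $\sum u_n<\infty$.

The last sum in \eqref{lower} is therefore bounded, while $\log x_i(n)\to-\infty$ for $i\in J$. So the random walk $\sum_{t\le n}\log(1+a_{ij}(t))$ tends to $-\infty$ on $E$. Its steps are integrable with nonnegative mean. By the strong law and the Chung--Fuchs recurrence theorem, this has probability zero.
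\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alt}]
Propositions \ref{pro:conc} and \ref{pro:avg} give the dichotomy for $\bar\x(n)$. Under \eqref{H}, every $j\in I$ falls under case (1) or (2) of Proposition \ref{pro:vertex}, and under independence case (3) applies. This gives the second assertion in (i).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:iid} and \ref{thm:erg}]
If $G$ is acyclic, there is no neutral pair and alternative (ii) is impossible. Theorem \ref{thm:alt} then gives all the convergence statements.

Conversely, suppose that $G$ has a cycle, and let $I$ be the set of types on a shortest one. If $|I|=2$, then $I$ is a neutral pair and all points of $S_I$ are common fixed points. Otherwise there is no neutral pair, and by minimality each $j\in I$ has exactly one invader in $I$, so case (2) of Proposition \ref{pro:vertex} applies. Either way, for every $\x\in S_I$, almost surely $\bar\x(n)$ does not converge to a vertex, and neither does $\x(n)$. Finally, a common fixed point outside $\Lambda$ contradicts Theorem \ref{thm:iid}(a).
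\end{proof}

\section{Critical invaders in dependent environments}\label{sec:cex}

The extra assumption in the last part of Theorem \ref{thm:erg} cannot be omitted.

\begin{thm}\label{thm:cex}
There is an environment with $m=3$, $|a_{ij}|\le1/2$, $\lambda_{13}=\lambda_{23}=0$ and acyclic invasion graph which has the following property. With positive probability, the trajectories of all points in a fixed ball in the interior of $S^2$ visit each of the sets $\{x_i\ge3/4\}$, $i=1,2,3$, infinitely often.
\end{thm}

In the independent environment with the same law of $A_1$, almost every trajectory converges. Thus the law of $A_1$ decides the convergence of time averages to a vertex, but not that of trajectories. The idea of the example is that types $1$ and $2$ take turns in making rare excursions, during which each pushes the other down.

A \emph{word} is a finite sequence of matrices in $\mathcal A$ with entries in $[-1/2,1/2]$. Its letters act from left to right. We denote the composed map by $T_w$ and the length by $|w|$. For $i=1,2$, let $s_i(w)$ be the sum of $\log(1+a_{i3})$ over the letters of $w$.

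Every letter satisfies $|\log r_i(A,\x)-\log(1+a_{i3})|\le2(x_1+x_2)$. Let $u$ be an infinite sequence of letters with prefixes $u|t$, and let $\x$ be an interior point. Since $2e/6<1$, induction on $t$ shows that
\begin{equation}\label{lin}
\sum_{t\ge0}\sum_{i=1}^2x_ie^{s_i(u|t)}\le\frac16
\quad\Longrightarrow\quad
\big|\log(T_{u|t}\x)_i-\log x_i-s_i(u|t)\big|\le1
\end{equation}
for all $t$ and $i=1,2$.

Call $w$ \emph{contracting} if $s_1(w),s_2(w)<0$, and let $\mathcal B(w)$ be the set of interior points with $T_w^n\x\to\e_3$. For contracting $w$, \eqref{lin} applies to $www\cdots$ at all interior points near $\e_3$. Every point of $\mathcal B(w)$ has a compact neighbourhood that is mapped into this region by a power of $T_w$. Hence $\mathcal B(w)$ is open and nonempty, and
\begin{equation}\label{basin}
\log(T_w^n\x)_i=ns_i(w)+O(1),\qquad i=1,2,
\end{equation}
uniformly on compact subsets of $\mathcal B(w)$.

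\begin{lem}\label{lem:block}
Let $w$ be contracting, and put $\alpha=-s_1(w)$ and $\beta=-s_2(w)$. Let $K\subset\mathcal B(w)$ be compact and $0<\delta\le1/2$. For every sufficiently large $N$ there is a word $B$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $w'=w^NB$ satisfies $s_1(w')=-\alpha N$ and $s_2(w')=-\beta N/16$;
\item $|B|\le C_0(\alpha/\delta+\beta)N$, where $C_0$ is an absolute constant;
\item for $\x\in K$ and $\delta N\le n\le N$, the trajectory of $\x$ along $w^nB$ visits $\{x_3\ge3/4\}$ and $\{x_1\ge3/4\}$, and ends in $\mathcal B(w')$.
\end{enumerate}
\end{lem}

\begin{proof}
The constants in $O(\cdot)$ may depend on $w,K,\delta$, but not on $N,n,\x$. Put
\[
\varepsilon=\frac{\delta}{64},\qquad p=\Big\lceil\frac{(1+\delta/2)\alpha N}{\log(1+\varepsilon)}\Big\rceil,\qquad\ell=\lceil3\beta N\rceil .
\]
Let $B=B^{(1)}B^{(2)}B^{(3)}B^{(4)}$, where each part repeats a letter with just one nonzero entry above the diagonal:
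\begin{itemize}
\item $B^{(1)}$ has $p$ letters with $a_{13}=\varepsilon$;
\item $B^{(2)}$ has $\ell$ letters with $a_{12}=1/2$;
\item $B^{(3)}$ has $p$ letters with $a_{13}=-\varepsilon/(1+\varepsilon)$;
\item $B^{(4)}$ has $\ell$ letters with $a_{23}\in(0,1/2)$ chosen so that $s_2(B^{(4)})=\frac{15}{16}\beta N$.
\end{itemize}
Then (a) holds, and so does (b), because $p\le\frac52\alpha N/\varepsilon+1$.

By \eqref{basin}, after $w^n$ we have $x_3\ge3/4$, $\log x_2\le-\delta\beta N+O(1)$, and
\[
y:=\log(x_1/x_3)=-\alpha n+O(1).
\]
During $B^{(1)}B^{(2)}B^{(3)}$ the coordinate $x_2$ does not increase. A letter with only $a_{13}=a$ changes $y$ by $\log(1+ax_3)-\log(1-ax_1)$. This differs from $\log(1+a)$ by at most $2a^2+x_2$. A letter of $B^{(2)}$ changes $y$ by at most $x_2$. Along any prefix $u$ of $B^{(1)}B^{(2)}B^{(3)}$, the change of $y$ therefore differs from $s_1(u)$ by at most
\[
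4p\varepsilon^2+O(Ne^{-\delta\beta N})\le\delta\alpha N/4 .
\]

Throughout $B^{(2)}$ we thus have $y\ge\delta\alpha N/4-O(1)$, and so $x_1\ge3/4$. Each letter of $B^{(2)}$ then multiplies $x_2$ by at most $5/8<e^{-1/3}$. The point $\z$ reached at the end of $B^{(3)}$ satisfies
\[
\log z_1\le-\tfrac34\delta\alpha N+O(1),\qquad\log z_2\le-\beta N .
\]
On the prefixes of $B^{(4)}w'$, a word of length $O(N)$, we have
\[
s_1\le\tfrac12\delta\alpha N+O(1),\qquad s_2\le\tfrac{15}{16}\beta N+O(1).
\]
Each further copy of $w'$ lowers these bounds by $\alpha N$ and $\beta N/16$ respectively. For the point $\z$ and the sequence $B^{(4)}w'w'\cdots$, the sum in \eqref{lin} is therefore $O(Ne^{-cN})$ for some $c>0$. For large $N$ this trajectory converges to $\e_3$, which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cex}]
Let $w_0$ be the single letter with $a_{13}=a_{23}=-1/2$ and $a_{12}=1/2$, and let $K_0$ be a closed ball in $\mathcal B(w_0)$. Given $w_k$ and a compact set $K_k\subset\mathcal B(w_k)$, apply Lemma \ref{lem:block} with $\delta_k=2^{-k-1}$ and some $N_k\ge2^{k+2}$. For odd $k$, exchange the roles of types $1$ and $2$. This gives a word $B_k$, the contracting word $w_{k+1}=w_k^{N_k}B_k$ and the compact set
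\[
K_{k+1}=\bigcup_{\delta_kN_k\le n\le N_k}T_{w_k^nB_k}(K_k)\subset\mathcal B(w_{k+1}).
\]
By (a), the ratios $|s_i(w_k)|/|w_k|$ do not increase, and they drop by a factor of at least $16$ every two steps. So they are $O(4^{-k})$, and (b) gives
\begin{equation}\label{spacers}
\frac{|B_k|}{N_k|w_k|}=O(2^{-k}).
\end{equation}

We realize these words by cutting and stacking. The levels of the $k$th tower are labelled, from bottom to top, by the letters of $w_k$. To obtain the next tower, cut it into $N_k$ equal columns, stack them, and add new levels on top labelled by the letters of $B_k$. By \eqref{spacers} the total measure is finite, and we normalize it to $1$. The resulting map $\vartheta$ has rank one and hence is ergodic; see \cite{Fer}. Let $A_1(\omega)$ be the label of $\omega$.

The towers exhaust $\Omega$ and $\log(1+a_{i3})$ is bounded, so
\[
\lambda_{i3}=\lim_{k\to\infty}s_i(w_k)/|w_k|=0,\qquad i=1,2 .
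\]
The letter $w_0$ has positive probability, so no pair is neutral. By \eqref{sum}, the graph $G$ consists of $3\to1$, $3\to2$ and at most one arrow between $1$ and $2$. It is therefore acyclic.

For $\omega$ in the initial tower, let $n_k$ be the number of columns stacked above the column of $\omega$ at step $k$. Conditionally on this tower, the $n_k$ are independent and uniform on $\{0,\dots,N_k-1\}$, and
\[
A_1A_2\cdots=w_0^{n_0+1}B_0\,w_1^{n_1}B_1\,w_2^{n_2}B_2\cdots .
\]
With conditional probability at least $\prod_k(1-\delta_k-1/N_k)>0$, we have $n_k\ge\delta_kN_k$ for all $k$. On this event, every trajectory starting in $K_0$ lies in $K_{k+1}$ at the end of the displayed block $B_k$. Lemma \ref{lem:block}(c) then gives the required visits.
\end{proof}

\section{Random attractors}\label{sec:att}

The maps $\varphi(n,\omega)=T_n(\omega)\circ\dots\circ T_1(\omega)$ form a random dynamical system. Following \cite{Cr}, a compact random set $\Gamma$ with $\varphi(n,\omega)\Gamma(\omega)=\Gamma(\vartheta^n\omega)$ is a \emph{point attractor} if, for every $\x$, almost surely
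\[
\operatorname{dist}\big(\varphi(n,\vartheta^{-n}\omega)\x,\Gamma(\omega)\big)\to0 .
\]
It is \emph{minimal} if it is almost surely contained in every other point attractor. Pullback convergence does not follow from forward convergence alone, so we prove a quantitative statement.

\begin{thm}
Let the environment be independent and satisfy condition \textup{(b)} of Theorem \ref{thm:iid}. For a compact set $K\subset S^{m-1}\setminus\Lambda$, let $N$ be the number of $n\ge0$ with $\x(n)\in K$. Then there are $C,c>0$ such that
\[
\PP_\x(N>L)\le Ce^{-cL}\qquad\text{for all initial points $\x$ and all $L\in\N$.}
\]
Moreover, $\Lambda$ is the minimal point attractor.
\end{thm}

\begin{proof}
Let $h_L$ be the smallest upper semicontinuous majorant of $\x\mapsto\PP_\x(N>L)$. The $h_L$ decrease to an upper semicontinuous function $h$. The Markov property and Fatou's lemma give $h_{L+1}(\x)\le\EE h_L(T_1\x)$, and hence $h(\x)\le\EE h(T_1\x)$. Iterating and using Theorem \ref{thm:iid}, we obtain
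\begin{equation}\label{subh}
h(\x)\le\EE\, h\big(\lim_n\x(n)\big).
\end{equation}

We show that $h(\e_j)=0$ for all $j$. Since $G$ is acyclic, we may assume by induction that $h(\e_i)=0$ for all invaders $i$ of $j$. Let $I$ consist of $j$ and its invaders. Choose $\eta>0$ so that $U=\{x_j>1-\eta\}$ is disjoint from $K$ and $\EE\log(1+a_{kj}+2\eta)<0$ for all $k\notin I$. There is then an almost surely finite random variable $R$ that bounds all the products $\prod_{t=1}^n(1+a_{kj}(t)+2\eta)$ with $n\ge0$ and $k\notin I$.

Let $F$ be the compact set of points outside $U$ whose support lies in $I$. The type $j$ is not a sink of the support of any such point. So Theorem \ref{thm:iid} and \eqref{subh} give $h=0$ on $F$. Fix $\varepsilon>0$. By compactness, the open set $\{h_L<\varepsilon\}$ contains $F$ for some $L$. It then also contains all $\x\notin U$ with $\sum_{k\notin I}x_k<\delta$, for some $\delta>0$.

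Start from $\x\in U$. On $U$ we have $r_k\le1+a_{kj}+2\eta$. If the trajectory leaves $U$, the types outside $I$ therefore have total frequency at most $R(1-x_j)$ at the exit time. By the strong Markov property,
\[
\PP_\x(N>L)\le\PP\big(R(1-x_j)\ge\delta\big)+\varepsilon .
\]
Letting $\x\to\e_j$ gives $h(\e_j)\le\varepsilon$, which completes the induction.

By \eqref{subh}, $h$ vanishes identically. Compactness now gives $L$ with $h_L\le1/2$ everywhere, and the strong Markov property yields $\PP_\x(N>kL)\le2^{-k}$ for all $k$. In particular, $\sum_n\PP(\x(n)\in K)<\infty$. Since $\varphi(n,\vartheta^{-n}\omega)\x$ has the law of $\x(n)$, the Borel--Cantelli lemma shows that $\Lambda$ is a point attractor. It is minimal because every vertex is fixed.
\end{proof}

\section{Appendix}

\begin{lem}\label{lem:avg}
Let $f:\Omega\to\R$ be bounded and measurable. For almost every $\omega$, every sequence $(u_t)$ in $[0,1]$ with $\sum_{t<n}|u_{t+1}-u_t|=o(n)$ satisfies
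\[
\frac1n\sum_{t<n}\big(f(\vartheta^t\omega)-\EE f\big)u_t\to0 .
\]
\end{lem}

\begin{proof}
We may assume $\EE f=0$. For fixed $s$, replacing $f$ by $f\circ\vartheta^s$ changes the sum by $o(n)$. So we may replace $f$ by $f_L=\frac1L\sum_{s<L}f\circ\vartheta^s$. By Birkhoff's theorem for $|f_L|$, the upper limit of the absolute value of the average is at most $\EE|f_L|$, outside a null set that does not depend on $(u_t)$. Finally, $\EE|f_L|\to0$ as $L\to\infty$.
\end{proof}

The rest of the appendix is deterministic. Recall that $q(A,\x)=\sum_{k<l}a_{kl}^2x_kx_l$. For an arbitrary sequence $A_1,A_2,\dots$ in $\mathcal A$ with trajectories $\x(t)$, put
\[
Q_n(\x)=\sum_{t<n}q(A_{t+1},\x(t)).
\]

\begin{pro}\label{pro:vol}
For every sequence in $\mathcal A$ and almost every $\x$, we have $Q_n(\x)\le18m\log n$ for all sufficiently large $n$.
\end{pro}

Given $j\in I$, the coordinates $y_k=\log(x_k/x_j)$, $k\in I\setminus\{j\}$, identify $S_I$ with $\R^{|I|-1}$. Let $\mu_I$ be Lebesgue measure in these coordinates, or the unit mass if $|I|=1$. It does not depend on $j$, since the changes of coordinates are linear with determinant $\pm1$. Its null sets are those of Lebesgue measure on $S_I$.

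\begin{lem}\label{lem:jac}
The Volterra operator with matrix $A$ has Jacobian at least $e^{q(A,\x)/9}$ with respect to $\mu_I$ at every $\x\in S_I$.
\end{lem}

\begin{proof}
On $\R^I/\R\mathbf1$, the operator is induced by the map
\[
y\mapsto\Big(y_k+\log\sum_{l\in I}(1+a_{kl})e^{y_l}\Big)_{k\in I}.
\]
Its derivative is $\mathrm{Id}+P$, where $P_{kl}=(1+a_{kl})x_l/r_k$. Since $P\mathbf1=\mathbf1$, the Jacobian on the quotient is $\frac12\det(\mathrm{Id}+P)$.

This determinant is the sum of all principal minors of $P$, including the empty one. Each minor is a positive multiple of the corresponding minor of $(1+a_{kl})_{k,l\in I}$. The latter matrix has a positive semidefinite symmetric part, so all its principal minors are nonnegative. Keeping only those of order at most two, we get
\[
\det(\mathrm{Id}+P)\ge1+\sum_{k}\frac{x_k}{r_k}+\sum_{k<l}\frac{a_{kl}^2x_kx_l}{r_kr_l}\ge2+\frac q4 .
\]
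Here we used $r_k\le2$, and the Cauchy--Schwarz inequality together with $\sum_kx_kr_k=1$. Finally, $1+q/8\ge e^{q/9}$ because $0\le q\le1/2$.
\end{proof}

Frequencies can decay doubly exponentially, so the region reached in $n$ steps can have exponentially large volume. We avoid this difficulty by deleting a type as soon as it is too rare to matter before time $n$.

\begin{proof}[Proof of Proposition \ref{pro:vol}]
Fix $n\ge2$ and put
\[
\eta=2^{-n-1},\qquad L=4\log(1/\eta),\qquad K_I=\{\x\in S_I:x_k\ge\eta^2\text{ for all }k\in I\}.
\]
On $K_I$ each coordinate $y_k$ lies in $[-L/2,L/2]$. Let $M_d$ be the supremum of $\int_{K_I}e^{Q_s/9}\,d\mu_I$ over all $I$ with $|I|=d$, all $s\le n$ and all sequences in $\mathcal A$. Then $M_1=1$. We claim that
\begin{equation}\label{rec}
M_d\le L^{d-1}+2dnL\,M_{d-1},\qquad d\ge2 .
\end{equation}

For $\x\in K_I$, let $\tau$ be the first $t\le s$ such that $x_k(t)<\eta$ for some $k\in I$, and put $\tau=s$ if there is none. By \eqref{basic}, $\x(\tau)\in K_I$. By Proposition \ref{pro:G} and Lemma \ref{lem:jac}, the map $\x\mapsto\x(t)$ is injective and has Jacobian at least $e^{Q_t/9}$. The set $\{\tau=s\}$ therefore contributes at most $\mu_I(K_I)\le L^{d-1}$ to the integral. For $t<s$, the same change of variables gives
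\[
\int_{\{\tau=t\}}e^{Q_s/9}\,d\mu_I\le\sum_{k\in I}\int_{K_I\cap\{z_k<\eta\}}e^{Q'(\z)/9}\,d\mu_I(\z),
\]
where $Q'$ is the function $Q_{s-t}$ for the sequence $A_{t+1},A_{t+2},\dots$.

In the $k$th integral, let $\pi\z\in K_{I\setminus\{k\}}$ be obtained from $\z$ by setting $z_k$ to zero and renormalizing. Then $\|\z-\pi\z\|=2z_k<2\eta$. The function $q(A,\cdot)$ is $1$-Lipschitz, so \eqref{lip} gives
\[
|Q'(\z)-Q'(\pi\z)|\le2\eta\sum_{r<n}2^r<1 .
\]
In logarithmic coordinates with $j\neq k$, the map $\pi$ simply omits $y_k$. By Fubini's theorem, the $k$th integral is at most $e^{1/9}LM_{d-1}$. Summing over $k$ and $t$ proves \eqref{rec}.

Since $L=O(n)$, it follows that $M_d\le C_dn^{2d-2}$, with $C_d$ independent of $n$. For $|I|=d$, Markov's inequality gives
\[
\mu_I\big\{\x\in K_I:Q_n(\x)>18d\log n\big\}\le C_dn^{-2}.
\]
As $n\to\infty$ the sets $K_I$ increase to $S_I$, and the Borel--Cantelli lemma finishes the proof.
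\end{proof}

\end{document}
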